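\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\zf}{\operatorname{ZF}}
\newcommand{\ufl}{\operatorname{UL}}
\newcommand{\fa}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\ii}{\mathfrak{I}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\olsak}{Ol\v{s}\'{a}k}

\begin{document}

\title{Ultrafilters from promise compactness: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodor proved that, over $\zf$, the compactness principle of a finite promise template without an {\olsak} polymorphism is equivalent to the ultrafilter lemma. We give a short and self-contained proof of this theorem. It needs no weak minion homomorphisms, no combinatorial gap theorem and no choice principles for finite sets, and it yields L\"{a}uchli's theorem on 3-colourings as a special case.

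The main step is to show in $\zf$ that a Boolean algebra has an ultrafilter whenever it can be coloured with finitely many colours so that no three elements with meet $0$ and join $1$ have the same colour.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

A \emph{finite promise template} is a pair $(\fa,\fb)$ of finite structures in a common finite relational signature such that $\fa$ has a homomorphism to $\fb$. Its \emph{compactness principle} $K_{(\fa,\fb)}$ is the following assertion about structures in this signature.

\begin{itemize}
\item \emph{If each finite substructure of $\ii$ has a homomorphism to $\fa$, then $\ii$ has a homomorphism to $\fb$.}
\end{itemize}

All these principles follow from the \emph{ultrafilter lemma} $\ufl$, which says that every filter on a set extends to an ultrafilter. The question is which of them imply it over $\zf$.

\subsection{Promise compactness and polymorphisms}

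L\"{a}uchli~\cite{lauchli} showed that $K_{(K_3,K_3)}$ implies $\ufl$, where $K_n$ is the complete graph on $n$ vertices. The case $\fa=\fb$ has since been studied in~\cite{rtw,ktv,lsstz}. The promise version is due to Bodor~\cite{bodor}, whose main result is stated in terms of \emph{polymorphisms}, that is, homomorphisms $\fa^n\rightarrow \fb$. A 6-ary polymorphism $f$ is an \emph{{\olsak} polymorphism} if for all $a,b\in A$ we have
\begin{equation}\label{eq:olsak}
f(a,a,b,b,b,a)=f(a,b,a,b,a,b)=f(b,a,a,a,b,b).
\end{equation}

\begin{theorem}[\cite{bodor}, Theorem 1.6]\label{thm:main}
If a finite promise template $(\fa,\fb)$ has no {\olsak} polymorphism, then $K_{(\fa,\fb)}$ and $\ufl$ are equivalent over $\zf$.
\end{theorem}

The proof in~\cite{bodor} adapts an NP-hardness reduction. It first passes to hypergraph colouring by a pp-construction~\cite{bbko,ktv}. It then derives choice for families of $k$-element sets, for every $k$, and uses this to extend the combinatorial gap theorem of Barto and Kozik~\cite{bk} to infinite sets of variables. The resulting reduction is applied to a weak minion homomorphism from~\cite{wrochna,nvwz}, whose construction rests on Lov\'{a}sz's theorem about Kneser graphs~\cite{lovasz}. This gives $K_{(K_3,K_3)}$, and L\"{a}uchli's theorem finishes the argument.

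In this article we prove Theorem~\ref{thm:main} without assuming any of these results.

\subsection{Colourings of Boolean algebras}

A triple $(x,y,z)$ of not necessarily distinct elements of a Boolean algebra is \emph{not-all-equal} if
\[x\wedge y\wedge z=0\quad\text{and}\quad x\vee y\vee z=1.\]
A colouring of the algebra is \emph{proper} if no such triple is monochromatic. One application of $K_{(\fa,\fb)}$ reduces Theorem~\ref{thm:main} to the following statement.

\begin{theorem}[$\zf$]\label{thm:boolean}
A Boolean algebra has an ultrafilter if and only if it has a proper colouring with finitely many colours.
\end{theorem}

The idea is as follows. Think of the elements as $\{0,1\}$-valued functions. If $x$ and $y$ have colour $i$, then no $z$ which takes the opposite value wherever $x$ and $y$ agree can have colour $i$. Consider all colours for which this region of agreement can be made small. If there is no ultrafilter, then these regions can also be made pairwise disjoint, so we can exclude all these colours at once by prescribing $z$ on a small region. But among the elements obeying the prescription there are again two of the same colour with a small region of agreement, which is a contradiction.

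Excluding a colour by two nearly complementary elements is an idea of Dinur, Regev and Smyth~\cite{drs}, and Wrochna~\cite{wrochna} iterates it to exclude further colours. The new step here is to obtain disjointness directly from the absence of an ultrafilter (Lemma~\ref{lem:separation}). This makes both the weak minion homomorphism and the gap theorem unnecessary. It involves only finitely many choices, so no choice principle has to be derived first.

\subsection*{Outline of the paper}

Section~\ref{sect:prelims} fixes the notation and proves a classical lemma on colourings of the cube. In Section~\ref{sect:colourings} we obtain proper colourings from $K_{(\fa,\fb)}$. In Section~\ref{sect:ultra} we deduce Theorem~\ref{thm:main} and its applications from Theorem~\ref{thm:boolean}, and then prove the latter. Section~\ref{sect:open} discusses the limits of the method.

\section{Preliminaries}\label{sect:prelims}

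We work in $\zf$ and identify $n\in\omega$ with $\{0,\dots,n-1\}$. Tuples are regarded as functions. The domains of $\fa,\fb,\ii$ are $A,B,I$. The structure $H_n$ has domain $n$ and one ternary relation, which consists of the nonconstant triples.

\subsection{Boolean algebras and reduced powers}

All filters are proper, and $0\neq 1$ in all Boolean algebras. Elements $u,v$ are \emph{disjoint} if $u\wedge v=0$. A \emph{partition} of a Boolean algebra is a finite set of pairwise disjoint nonzero elements, called \emph{blocks}, whose join is $1$. Any finitely many partitions have a common refinement.

Let $\cf$ be a filter on a set $X$. We write $[u]$ for the class of $u\in A^X$ modulo equality on a set in $\cf$. The \emph{reduced power} $\fa^X/\cf$ is the structure on these classes in which $([u_1],\dots,[u_k])$ satisfies a relation $R$ if and only if
\begin{equation}\label{eq:reduced}
\{t\in X: (u_1(t),\dots,u_k(t))\in R^{\fa}\}\in \cf.
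\end{equation}
In the same way we form the Boolean algebra $2^X/\cf$, a quotient of the power set of $X$. The preimage of an ultrafilter of this algebra is an ultrafilter on $X$ extending~$\cf$.

\subsection{Colourings of the cube}

We need the following well-known discrete form of the Borsuk--Ulam theorem.

\begin{lemma}\label{lem:cube}
For every $n\in\omega$ and every colouring $\{0,1\}^n\rightarrow c$ with $c\in\omega$, there are $s,t\in\{0,1\}^n$, possibly equal, which have the same colour and agree in at most $c$ coordinates.
\end{lemma}

\begin{remark}
As in~\cite{wrochna}, this is immediate from Lov\'{a}sz's theorem~\cite{lovasz} that for $n\geq 2k\geq 2$ the disjointness graph on the $k$-element subsets of $n$ has chromatic number $n-2k+2$. Take $s=t$ if $n\leq c$, and $k=\lceil (n-c)/2\rceil$ otherwise. We include a direct proof so that the paper is self-contained and visibly free of choice. It is a version of the usual mod 2 argument with hemispheres; see~\cite{ivanov,wuyang} for related arguments with cubical chains.
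\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
A \emph{$k$-face} is a word in $\{\mathtt0,\mathtt1,*\}^n$ with $k$ stars. Its \emph{vertices} are obtained by replacing all stars by digits, and its \emph{facets} by replacing one. We work with formal sums of faces over $\mathbb{F}_2$. Let $\partial$ be the linear map sending a face to the sum of its facets, and let $\tau$ exchange the letters $\mathtt0$ and $\mathtt1$. Then $\partial^2=0$ and $\partial\tau=\tau\partial$. Call $(w_0,\dots,w_m)$ a \emph{tower} if each $w_k$ is a sum of $k$-faces, $w_0$ has an odd number of terms, and
\[\partial w_{k+1}=w_k+\tau w_k\qquad(k<m).\]

There is a tower $(w_0,\dots,w_c)$. For $n=0$, let $w_0$ be the empty word and let the other sums be zero. To pass from $n$ to $n+1$, put $w_k'\coloneqq \mathtt0w_k+{*}\tau w_{k-1}$, where $w_{-1}$ is zero and a letter in front of a sum is prefixed to each of its words. Then
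\[\partial w_{k+1}'=\mathtt0(w_k+\tau w_k)+\mathtt0\tau w_k+\mathtt1\tau w_k+{*}(w_{k-1}+\tau w_{k-1})=w_k'+\tau w_k'.\]

Suppose that the lemma fails, and from now on consider only faces $F$ with at most $c$ stars. A vertex of $F$ and a vertex of $\tau F$ agree in at most $c$ coordinates, so they have different colours. In particular $F\neq\tau F$. Hence for each colour $i$ there is a set $\Phi_i$ which contains exactly one face from each pair $\{F,\tau F\}$, and contains every face with a vertex of colour $i$. Let $\rho_i$ be the linear map which fixes the faces in $\Phi_i$ and sends the others to zero, and put $D_i\coloneqq\partial\rho_i+\rho_i\partial$. Thus $D_iF$ is the sum of those facets $G$ of $F$ for which exactly one of $F,G$ is in $\Phi_i$.

The map $D_i$ commutes with $\partial$ because $\partial^2=0$, and with $\tau$ because $\rho_i\tau+\tau\rho_i=\tau$. If $(w_0,\dots,w_m)$ is a tower with $1\leq m\leq c$, then in
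\[D_iw_1=\partial\rho_iw_1+\rho_i(w_0+\tau w_0)\]
the first summand has an even and the second an odd number of terms. Therefore $(D_iw_1,\dots,D_iw_m)$ is a tower as well. Applying this $c$ times gives $D_0D_1\cdots D_{c-1}w_c\neq 0$. So there are faces $F_0,\dots,F_c$, each a facet of the next, such that for all $i<c$ exactly one of $F_i,F_{i+1}$ is in $\Phi_i$. But if $i$ is the colour of the vertex $F_0$, then all of them are in $\Phi_i$, a contradiction.
\end{proof}

\section{Colourings from the absence of {\olsak} polymorphisms}\label{sect:colourings}

The next lemma combines two known devices. Compactness is applied to a power of $\fa$ along a filter, as in~\cite{rtw}, and binary polymorphisms serve as colours, as in~\cite[Theorem 6.2]{bbko}.

\begin{lemma}\label{lem:colouring}
Suppose that $K_{(\fa,\fb)}$ holds for a finite promise template with no {\olsak} polymorphism. Then for every filter $\cf$ on a set $X$, the algebra $2^X/\cf$ has a proper colouring with finitely many colours.
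\end{lemma}

\begin{proof}
Given a finite substructure of $\fa^X/\cf$, pick representatives of its elements. The finitely many sets~\eqref{eq:reduced} which witness its relations have a common point, and evaluation at that point is a homomorphism to $\fa$. So $K_{(\fa,\fb)}$ provides a homomorphism $g\colon\fa^X/\cf\rightarrow\fb$.

Every map $\pi\colon X\rightarrow n$ gives a polymorphism
\[g_\pi\colon A^n\rightarrow B,\qquad g_\pi(\mathbf a)\coloneqq g([\mathbf a\circ\pi]),\]
which depends only on $[\pi]$. We colour $[x]\in 2^X/\cf$ with $g_x$, one of the finitely many maps $A^2\rightarrow B$.

Let $([x_0],[x_1],[x_2])$ be not-all-equal. After changing the representatives outside a set in $\cf$, we may assume that $(x_0(t),x_1(t),x_2(t))$ is nonconstant for every $t\in X$. The six nonconstant triples are the columns of the matrix with rows
\begin{equation}\label{eq:rows}
\sigma_0=(0,0,1,1,1,0),\quad \sigma_1=(0,1,0,1,0,1),\quad \sigma_2=(1,0,0,0,1,1).
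\end{equation}
Hence there is a map $\pi\colon X\rightarrow 6$ with $x_j=\sigma_j\circ\pi$ for all $j<3$. For $\mathbf a=(a,b)$, the three values $g_{x_j}(\mathbf a)=g_\pi(\mathbf a\circ\sigma_j)$ are the three terms of~\eqref{eq:olsak} with $f=g_\pi$. Since $g_\pi$ is not an {\olsak} polymorphism, the colours $g_{x_0},g_{x_1},g_{x_2}$ are not all the same.
\end{proof}

\section{Ultrafilters from finite colourings}\label{sect:ultra}

We first derive the main theorem and its applications from Theorem~\ref{thm:boolean}, which is proved in Subsection~\ref{sect:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $K_{(\fa,\fb)}$, and let $\cf$ be a filter on $X$. By Lemma~\ref{lem:colouring} and Theorem~\ref{thm:boolean} the algebra $2^X/\cf$ has an ultrafilter, so $\cf$ extends to an ultrafilter.

The converse is standard. Note that $A\neq\emptyset$, as otherwise the empty map would be an {\olsak} polymorphism. Suppose that each finite substructure of $\ii$ maps to $\fa$. For finite $F\subseteq I$, let $X_F$ be the set of maps $I\rightarrow A$ whose restriction to $F$ is a homomorphism. These sets are nonempty and $X_{F\cup G}\subseteq X_F\cap X_G$, so by $\ufl$ they lie in an ultrafilter $\mathcal U$ on $A^I$. For $v\in I$ let $f(v)$ be the unique $a\in A$ with $\{u: u(v)=a\}\in\mathcal U$. On each finite $F$ the map $f$ agrees with a member of $X_F$. Thus $f$ is a homomorphism to $\fa$, and we compose it with a homomorphism $\fa\rightarrow\fb$.
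\end{proof}

\begin{corollary}[\cite{bodor}, Theorems 1.2 and 5.7]\label{cor:examples}
The principles $K_{(H_k,H_c)}$ for $2\leq k\leq c$, and $K_{(K_k,K_c)}$ for $3\leq k\leq c\leq 2k-1$, are all equivalent to $\ufl$.
\end{corollary}

\begin{proof}
We recall from~\cite[Section 6]{bbko} why these templates have no {\olsak} polymorphism $f$. The rows~\eqref{eq:rows} are related in $H_k^6$, and $f$ would send them to a constant triple.

For $(K_k,K_c)$ we compute modulo $k$, adding constants to tuples coordinatewise. Let $\alpha=(0,1,2,1,2,0)$. The values $f(\alpha+i)$, $i<k$, are pairwise distinct. So are the values $f(\sigma_r+j)$, $j<k$, which do not depend on $r$. The sets of entries of $\alpha-\sigma_r$ for $r=0,1,2$ are $\{0,1\}$, $\{-1,0,2\}$ and $\{-1,1,2\}$, and since $k\geq3$ no residue lies in all three. Hence for all $i,j$ the tuple $\alpha+i$ is adjacent to $\sigma_r+j$ for some $r$. So $f$ takes at least $2k>c$ values, which is impossible.
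\end{proof}

The case $k=c=3$ for graphs is L\"{a}uchli's theorem.

\subsection{The proof of Theorem~\ref{thm:boolean}}\label{sect:proof}

Fix a Boolean algebra $\dd$. For $u\in\dd$ and a partition $P$, let $|u|_P$ be the number of blocks $p\in P$ with $p\wedge u\neq0$. This number does not decrease when $P$ is refined.

\begin{definition}
A set $U\subseteq\dd$ is \emph{$d$-thin} if for every partition $P$ there is some $u\in U$ with $|u|_P\leq d$. It is \emph{thin} if it is $d$-thin for some $d\in\omega$.
\end{definition}

The example to keep in mind is the set of clopen neighbourhoods of a $d$-element subset of a Stone space. The following lemma is an analogue of Neumann's separation lemma~\cite{neumann}, by which a permutation group without finite orbits can move any finite set off any other.

\begin{lemma}\label{lem:separation}
Suppose that $\dd$ has no ultrafilter. If $U,V\subseteq\dd$ are thin, then so is
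\[\{u\vee v: u\in U,\ v\in V,\ u\wedge v=0\}.\]
\end{lemma}

\begin{proof}
Let $U$ and $V$ be $d$-thin, where $d\geq1$. A tuple $s\in\dd^d$ \emph{fits} a partition if each of its entries lies below a block. A set $S\subseteq\dd^d$ is \emph{fine} if every partition is fitted by some member of $S$. For $i<d$ and $b\in\dd$ put $S[i,b]\coloneqq\{s\in S: s_i\leq b\}$. We make two observations about a fine set $S$ and an index $i<d$.

\begin{enumerate}[(a)]
\item\label{it:one} \emph{Every partition $P$ has a block $p$ such that $S[i,p]$ is fine. In particular, for every $b\in\dd$ at least one of $S[i,b]$ and $S[i,\neg b]$ is fine.}

Otherwise, for each $p\in P$ pick a partition $Q_p$ fitted by no member of $S[i,p]$. Some $s\in S$ fits a common refinement of $P$ and all the $Q_p$. Then $s\in S[i,p]$ for some $p\in P$, and $s$ fits $Q_p$, a contradiction.

\item\label{it:both} \emph{For some $b\in\dd$ both $S[i,b]$ and $S[i,\neg b]$ are fine.}

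Otherwise, the upward closed set $G\coloneqq\{b: S[i,b]\text{ is fine}\}$ contains exactly one element of each complementary pair. Let $a,b\in G$. Then neither $\neg a$ nor $a\wedge\neg b$ is in $G$. The nonzero elements among $\neg a$, $a\wedge\neg b$, $a\wedge b$ form a partition, so $a\wedge b\in G$ by~\ref{it:one}. Thus $G$ is an ultrafilter, a contradiction.
\end{enumerate}

Now let $S$ and $T$ be the sets of $d$-tuples whose join lies in $U$ and in $V$, respectively. They are fine: if $|u|_P\leq d$, then the nonzero elements $u\wedge p$ for $p\in P$, padded with zeros, form a $d$-tuple which fits $P$ and has join $u$.

Let $i,j<d$, and take $b$ as in~\ref{it:both}. By~\ref{it:one} we may assume that $T[j,\neg b]$ is fine, exchanging $b$ and $\neg b$ if necessary. Replace $S$ by $S[i,b]$ and $T$ by $T[j,\neg b]$. Both sets are still fine, and now $s_i\wedge t_j=0$ for all $s\in S$ and $t\in T$. We do this for each of the $d^2$ pairs $(i,j)$ in turn. Finally, given a partition $P$, take $s\in S$ and $t\in T$ which fit $P$. Their joins $u\in U$ and $v\in V$ are disjoint, and $|u\vee v|_P\leq 2d$.
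\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
The characteristic function of an ultrafilter is a proper colouring. For the other direction, let $h\colon\dd\rightarrow c$ be a proper colouring with $c\in\omega$, and suppose that $\dd$ has no ultrafilter. We write
\[e(x,y)\coloneqq(x\wedge y)\vee(\neg x\wedge\neg y)\]
for the region where $x$ and $y$ agree, and we put
\[E_i\coloneqq\{e(x,y): h(x)=h(y)=i\},\qquad C\coloneqq\{i<c: E_i\text{ is thin}\}.\]

Let $U$ be the set of all joins $\bigvee_{i\in C}e_i$ in which the elements $e_i\in E_i$ are pairwise disjoint. Starting from the thin set $\{0\}$ and applying Lemma~\ref{lem:separation} once for each $i\in C$, we see that $U$ is $d$-thin for some $d$. For a colour $j\notin C$ the set $E_j$ is not $(d+c)$-thin. By taking a common refinement we obtain a single partition $P$ with
\begin{equation}\label{eq:large}
|v|_P>d+c\qquad\text{for all colours $j\notin C$ and all $v\in E_j$.}
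\end{equation}

Pick $u\in U$ with $|u|_P\leq d$. Write $u=\bigvee_{i\in C}e_i$, where the elements $e_i=e(x_i,y_i)$ are pairwise disjoint and $h(x_i)=h(y_i)=i$. Let $p_0,\dots,p_{n-1}$ be the blocks of $P$ which are disjoint from $u$; there are at most $d$ other blocks. For $s\in\{0,1\}^n$ define
\[z_s\coloneqq\bigvee_{i\in C}(\neg x_i\wedge\neg y_i)\ \vee\bigvee_{k:\,s_k=1}p_k.\]
Let $i\in C$. By disjointness we have $z_s\wedge e_i=\neg x_i\wedge\neg y_i$. Hence $x_i\wedge y_i\wedge z_s=0$ and $x_i\vee y_i\vee z_s=1$, and so $h(z_s)\neq i$. Thus no $z_s$ has its colour in $C$.

By Lemma~\ref{lem:cube} there are $s,t\in\{0,1\}^n$ which agree in at most $c$ coordinates and for which $z_s$ and $z_t$ have the same colour $j$. Then $j\notin C$ and $e(z_s,z_t)\in E_j$. If $s_k\neq t_k$, then $p_k$ lies below one of $z_s,z_t$ and is disjoint from the other, so it is disjoint from $e(z_s,z_t)$. Therefore $|e(z_s,z_t)|_P\leq d+c$, contradicting~\eqref{eq:large}.
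\end{proof}

\section{Conclusion and open problems}\label{sect:open}

The proof treats one filter at a time: if $(\fa,\fb)$ has no {\olsak} polymorphism, then a single homomorphism $\fa^X/\cf\rightarrow\fb$ is enough to extend $\cf$ to an ultrafilter. It bypasses, and does not reprove, the intermediate results of~\cite{bodor} on weak minion homomorphisms and on cyclic polymorphisms (Theorems 1.4 and 1.5 there).

Bodor conjectures that $K_{(K_3,K_c)}$ is equivalent to $\ufl$ for every $c\geq3$~\cite[Conjecture 6.2]{bodor}. Our argument stops at $c=5$, because $(K_3,K_6)$ has an {\olsak} polymorphism~\cite[Proposition 10.1]{bbko}. Lemma~\ref{lem:separation}, however, does not refer to any template, which suggests the following question.

\begin{question}
Let $c\geq6$. Does $\zf$ prove that a filter $\cf$ on $X$ extends to an ultrafilter whenever the graph $K_3^X/\cf$ is $c$-colourable?
\end{question}

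\end{document}
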